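# A short proof of the Bernstein theorem for stable surfaces in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danielli, Garofalo, Nhieu and Pauls proved that the stable $C^2$ entire minimal graphs without characteristic points in $\mathbb H^1$ are the vertical planes. We give a short proof, starting from the definition of area. Written in first-order form, the second variation yields a Caccioppoli inequality that forces the vertical component of the normal to vanish. No classification or explicit description of minimal surfaces is needed. The argument also covers complete immersed surfaces and graphical strips.

## 1. Introduction

### The theorem

Write $\mathbb H^1=\mathbb C\times\mathbb R$, with coordinates $z=x+iy$ and $t$. Give it the complete Riemannian metric with left-invariant orthonormal frame
$$X_1=\partial_x-\tfrac y2\partial_t,\qquad X_2=\partial_y+\tfrac x2\partial_t,\qquad T=\partial_t .$$
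The dual coframe is $dx,dy,\theta$, where
$$\theta=dt-\tfrac12\operatorname{Im}(\bar z\,dz),\qquad d\theta=-dx\wedge dy .$$
Vectors in $\ker\theta$ are *horizontal*.

All surfaces are without boundary, and we use the same symbol for a form and its pullback to a surface. A point of a surface $S$ is *characteristic* if the pullback of $\theta$ vanishes there. If $N=N_1X_1+N_2X_2+N_3T$ is the unit normal, then $dy\wedge\theta=N_1\,d\sigma$ and $\theta\wedge dx=N_2\,d\sigma$. The horizontal area, or $H$-perimeter, is therefore
$$\int_S\sqrt{N_1^2+N_2^2}\;d\sigma=\int_S|dz\wedge\theta| .$$

Let $S$ be an oriented $C^2$ surface without characteristic points. For a compactly supported field $\mathcal X=aX_1+bX_2+kT$ along $S$, deform $S$ by $p\mapsto p+\lambda\mathcal X(p)$. Let $A(\lambda)$ be the horizontal area of the deformation of a fixed compact region containing the support. As in [1], $S$ is *stable* if
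$$A'(0)=0\quad\text{and}\quad A''(0)\ge0\qquad\text{for all }a,b,k\in C^2_c(S).$$
The first condition alone is $H$-minimality. An *entire graph* is an embedded surface that meets every line Euclidean-orthogonal to some fixed plane exactly once. That plane is arbitrary.

**Theorem 1** ([1, Theorem 1.8]). *A $C^2$ entire graph in $\mathbb H^1$ without characteristic points is stable if and only if it is a vertical plane.*

Up to sign, $S$ has a unique unit horizontal tangent field $Z$. Let $\nu$ be its rotation by a right angle in the horizontal plane. We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $S$ be a connected, oriented, immersed $C^2$ surface without characteristic points, on which the flow of $Z$ exists for all time. Suppose that $A'(0)=0$ and $A''(0)\ge0$ for every $\mathcal X=f\nu$ with $f\in C^1_c(S)$. Then $S$ lies in a vertical plane.*

### Previous proofs

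The proof in [1] uses a representation theorem for minimal surfaces and the classification of entire minimal $t$-graphs to find a "strict graphical strip" inside the surface. It then destabilizes the strip, using the second variation formula of [2] and explicit integral computations modelled on [3].

Barone Adesi, Serra Cassano and Vittone [4] proved the analogous theorem for entire intrinsic graphs. Theorem 1 was extended to complete embedded surfaces in [5], and to complete oriented immersed surfaces by Hurtado, Ritoré and Rosales [6], who also treat characteristic points. Versions with lower regularity are due to Galli and Ritoré [7] ($C^1$ surfaces), Nicolussi Golo and Serra Cassano [8] (Lipschitz intrinsic graphs), Giovannardi and Ritoré [9] (Lipschitz, sub-Finsler), and Nicolussi Golo, Serra Cassano and Vedovato [10] (a class of Sobolev intrinsic graphs). Young [11] treats ruled intrinsic graphs by another method, but assumes area minimization rather than stability.

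The most direct earlier proofs known to me are those in the line of [4, 8] and of [6, 7, 9]. Let $\alpha=\pm N_3/\sqrt{N_1^2+N_2^2}$, and let $\mu$ be the horizontal area form. In this notation they proceed as follows.

1. Bring the second variation to the form $\int((Zf)^2-qf^2)\,\mu$, with $q=2Z\alpha+\alpha^2$.
2. Determine the geometry explicitly along each integral curve of $Z$. This uses Lagrangian coordinates, Jacobi fields, or the Codazzi-type equation $\alpha''+3\alpha\alpha'+\alpha^3=0$ of [13]. The area density turns out to be a quadratic polynomial.
3. Use its discriminant to obtain $q\ge0$, and analyse the case of equality.
4. Use a test function to exclude $q>0$.

### What is new

The contribution of this paper is the proof; the classification itself is known. **Steps 2 and 3 can be omitted altogether**, and the potential $q$ need never be computed. A few lines of exterior algebra give the second variation as
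$$\int_S\big((Zf)^2+4\alpha f\,Zf+\alpha^2f^2\big)\,\mu .$$
When $Zf=-\frac12\alpha f$, the integrand equals $-\frac34\alpha^2f^2$, *whatever the function $\alpha$ is*. The same equation makes $f^2\mu$ invariant under the flow of $Z$, so cutting $f$ off at distance $R$ costs only $O(1/R)$. Hence $\alpha=0$.

The proof of Theorem 2 uses only Stokes' theorem and the flow of a $C^1$ vector field. No result of sub-Riemannian geometry is quoted, not even a variation formula.

Some ingredients are borrowed. The adapted coframe and the function $\alpha$ come from Cheng, Hwang, Malchiodi and Yang [12]. Our weight $h$ is an intrinsic version of the inverse square root of the area density, which is the test function of [1, 3]. The calibration of vertical planes is in [4], and the absorption step is Caccioppoli's classical device.

## 2. Proof of Theorem 2

### Step 1. A coframe

Since there are no characteristic points, the complex 2-form $dz\wedge\theta$ vanishes nowhere on $S$. Write it in polar form:
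$$dz\wedge\theta=e\,\mu,\qquad e:S\to\mathbb C,\quad |e|=1,\quad \mu>0 .$$
The form $\bar e\,dz\wedge\theta$ is real, so $\operatorname{Im}(\bar e\,dz)$ is a multiple of $\theta$. Thus there are a real 1-form $\eta$ and a real function $\alpha$ with
$$\bar e\,dz=\eta-i\alpha\theta,\qquad \mu=\eta\wedge\theta. \tag{1}$$
The field $Z$ is given by $\eta(Z)=1$ and $\theta(Z)=0$. Hence $Zz=e$, $dz(\nu)=ie$, and
$$du\wedge\theta=(Zu)\,\mu\qquad\text{for all }u\in C^1(S).$$
Because $S$ is $C^2$, all of $e,\mu,\eta,\theta,\alpha,Z,\nu$ are $C^1$.

Define a continuous real 1-form $\kappa$ by $de=ie\,\kappa$. (Up to sign, $\kappa(Z)$ is the horizontal mean curvature.) Then
$$d\theta=\alpha\mu,\qquad d(\alpha\theta)=\kappa\wedge\eta. \tag{2}$$
For the first identity, multiplication by $\bar e$ is a rotation, so (1) gives $dx\wedge dy=\eta\wedge(-\alpha\theta)$. The second is the imaginary part of $d(\bar e\,dz)=-i\kappa\wedge\bar e\,dz$.

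### Step 2. The first and second variations

The horizontal vector with $z$-component $w$ is $\big(w,\frac12\operatorname{Im}(\bar zw)\big)$. Deforming $S$ by such a field gives $z_\lambda=z+\lambda w$ and $t_\lambda=t+\frac\lambda2\operatorname{Im}(\bar zw)$. So $\theta$ pulls back to
$$\theta_\lambda=dt_\lambda-\tfrac12\operatorname{Im}(\bar z_\lambda\,dz_\lambda)=\theta-\lambda\operatorname{Im}(\bar w\,dz)-\tfrac{\lambda^2}2\operatorname{Im}(\bar w\,dw).$$
For $\mathcal X=f\nu$ we have $w=ife$ and $dw=e\,(i\,df-f\kappa)$. Therefore
$$\bar e\,dz_\lambda=(\eta-\lambda f\kappa)+i(\lambda\,df-\alpha\theta),\qquad \theta_\lambda=\theta+\lambda f\eta-\tfrac{\lambda^2}2f^2\kappa .$$
Multiplying these,
$$\bar e\,dz_\lambda\wedge\theta_\lambda=\Big[\mu-\lambda f\kappa(Z)\,\mu-\tfrac{\lambda^2}2f^2\kappa\wedge\eta\Big]+i\Big[\lambda(Zf+\alpha f)\,\mu+O(\lambda^2)\Big].$$
Taking the modulus, we get, uniformly on the support of $f$,
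$$|dz_\lambda\wedge\theta_\lambda|=\mu-\lambda f\kappa(Z)\,\mu+\tfrac{\lambda^2}2\Big[(Zf+\alpha f)^2\mu-f^2\kappa\wedge\eta\Big]+O(\lambda^3).$$
By (2) and Stokes' theorem for the compactly supported $C^1$ form $f^2\alpha\theta$,
$$-\int_Sf^2\kappa\wedge\eta=\int_Sd(f^2)\wedge\alpha\theta=\int_S2\alpha f\,Zf\;\mu .$$
Hence
$$A'(0)=-\int_Sf\,\kappa(Z)\,\mu,\qquad A''(0)=\int_S\big((Zf)^2+4\alpha f\,Zf+\alpha^2f^2\big)\,\mu. \tag{3}$$
Since $A'(0)=0$ for every $f$, we have $\kappa(Z)=0$, that is, $Ze=0$.

### Step 3. An invariant measure

The $C^1$ function $r=\operatorname{Re}(\bar ez)$ satisfies $Zr=1$, because $Ze=0$ and $Zz=e$. So $\Gamma=\{r=0\}$ is a one-dimensional $C^1$ submanifold of $S$. If $\Phi_s$ denotes the flow of $Z$, then $(p,s)\mapsto\Phi_s(p)$ is a $C^1$ diffeomorphism $\Gamma\times\mathbb R\to S$, with inverse $p\mapsto(\Phi_{-r(p)}(p),r(p))$. We use it to identify $S$ with $\Gamma\times\mathbb R$, so that $Z=\partial_r$.

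Fix $\chi\in C^1_c(\Gamma)$ and define $h\in C^1(S)$ by
$$h(p,r)=\chi(p)\exp\Big(-\frac12\int_0^r\alpha(p,s)\,ds\Big).$$
Then $Zh=-\frac12\alpha h$, so (2) gives
$$d(h^2\theta)=(2h\,Zh+\alpha h^2)\,\mu=0 .$$
For $K\in C^1_c(\mathbb R)$, Stokes' theorem applied to the compactly supported form $K(r)h^2\theta$ now gives $\int_SK'(r)h^2\mu=0$. Thus the linear functional $u\mapsto\int_Su(r)h^2\mu$ on $C_c(\mathbb R)$ vanishes whenever $\int_{\mathbb R}u=0$. Consequently there is a constant $m$ such that
$$\int_Su(r)\,h^2\mu=m\int_{\mathbb R}u\qquad\text{for all }u\in C_c(\mathbb R). \tag{4}$$

### Step 4. The Caccioppoli inequality

Take $f=g(r)h$ with $g\in C^1_c(\mathbb R)$. Then $f\in C^1_c(S)$ and $Zf=(g'-\frac12\alpha g)h$. By (3) and the inequality $3\alpha gg'\le9g'^2+\frac14\alpha^2g^2$,
$$0\le A''(0)=\int_S\big(g'^2+3\alpha gg'-\tfrac34\alpha^2g^2\big)h^2\mu\le\int_S\big(10g'^2-\tfrac12\alpha^2g^2\big)h^2\mu .$$
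With (4), this becomes
$$\int_S\alpha^2g(r)^2h^2\mu\le20m\int_{\mathbb R}g'^2 .$$
Choose $g(r)=g_0(r/R)$, where $g_0\in C^1_c(\mathbb R)$ and $g_0(0)=1$, and let $R\to\infty$. The right side is $O(1/R)$, so Fatou's lemma gives $\alpha h\equiv0$. Since $\chi$ was arbitrary, $\alpha\equiv0$.

Now (2) gives $\kappa\wedge\eta=0$, and we already know that $\kappa\wedge\theta=\kappa(Z)\mu=0$. Hence $\kappa=0$, and $e$ is constant. By (1), $d\operatorname{Im}(\bar ez)=-\alpha\theta=0$. So $S$ lies in a vertical plane $\{\operatorname{Im}(\bar ez)=c\}$. ∎

## 3. Proof of Theorem 1

Let $S$ be a stable entire graph without characteristic points. We check the hypotheses of Theorem 2.

The projection of $S$ onto its base plane is a continuous bijection, hence a homeomorphism by invariance of domain. So $S$ is connected, orientable and closed in $\mathbb H^1$. It is therefore complete, and the flow of the unit field $Z$ exists for all time.

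The stability conditions extend from $C^2_c$ fields to $C^1_c$ fields such as $f\nu$. Indeed, for any $\mathcal X$, the quotient $(dz_\lambda\wedge\theta_\lambda)/\mu$ is a polynomial in $\lambda$. Its constant term has modulus one, and its coefficients depend continuously on $\mathcal X$ and its first derivatives. So $A'(0)$ and $A''(0)$ are continuous under $C^1$ approximation with supports in a fixed compact set.

By Theorem 2, $S$ lies in a vertical plane. Being open and closed in that plane, it is the whole plane.

Conversely, on a vertical plane $e$ is constant. The 2-form $\omega=\operatorname{Re}(\bar e\,dz)\wedge\theta$ on $\mathbb R^3$ is closed, hence exact. It satisfies $|\omega|\le|dz\wedge\theta|$ on every surface and equals $\mu$ on the plane. Let $D$ be a disc in the plane containing the support of $\mathcal X$ in its interior, and let $D_\lambda$ be its deformation. Stokes' theorem gives
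$$A(\lambda)\ge\int_{D_\lambda}\omega=\int_D\omega=A(0).$$
So vertical planes are stable. ∎

**Remark.** The graph property served only to give connectedness, orientability and completeness. We therefore also recover the theorem of [5, 6] that a complete, connected, oriented, stable immersed $C^2$ surface without characteristic points is a vertical plane. In that setting the immersion into the plane is a local isometry from a complete surface, hence a covering, hence a diffeomorphism.

## 4. Supplement: graphical strips

The proof of Theorem 1 is complete, and it bypasses the two results from which that theorem is derived in [1]. Since they have independent interest, we show that they also follow quickly.

Up to left translations and rotations about the $t$-axis, a *graphical strip* is a surface
$$\{x=yG(t):\ y\in\mathbb R,\ t\in I\},$$
where $I$ is an open interval, $G\in C^2(I)$ and $G'\ge0$. It is *strict* if $G'>0$ somewhere. On any surface of the form $x=yG(t)$,
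$$\theta=\big(1+\tfrac12y^2G'(t)\big)\,dt. \tag{5}$$

**Corollary 3** ([1, Theorem 1.6]). *On a strict graphical strip there is $f\in C^2_c$ such that $A''(0)<0$ for $\mathcal X=f\nu$. In particular, the strip is unstable.*

*Proof.* By (5) there are no characteristic points, and the integral curves of $Z$ are the full lines $t=\text{const}$. So the flow exists for all time and $Ze=0$, which gives $A'(0)=0$ in (3). Since $G$ is not constant, the strip lies in no vertical plane. Theorem 2 therefore provides $f\in C^1_c$ with $A''(0)<0$. This inequality persists under $C^1$ approximation of $f$, or of $f\nu$, by $C^2_c$ data. ∎

**Proposition 4** ([1, Theorem 1.7]). *An $H$-minimal $C^2$ entire graph $S$ without characteristic points is a vertical plane or contains a strict graphical strip.*

*Proof.* As above, the flow of $Z$ exists for all time and $Ze=0$. Thus $Zz=e$ and $Zt=\frac12\operatorname{Im}(\bar ze)$ are constant along the integral curves, which are therefore full straight lines. Their projections partition the base plane, so these projections are parallel. Hence there is a nonzero linear function $\ell$ on $\mathbb R^3$ such that each set $S\cap\{\ell=c\}$ is exactly one of the lines.

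Suppose that $e$ is constant. Then (2) gives $Z\alpha+\alpha^2=0$. The only solution of $\alpha'=-\alpha^2$ on all of $\mathbb R$ is zero, so $S$ is a vertical plane by (1).

Otherwise $\ell$ must involve $t$, say $\ell=t+ax+by$. Left translation by $(2b,-2a,0)$ is the map $(x,y,t)\mapsto(x+2b,\,y-2a,\,t+ax+by)$, so we may assume that $\ell=t$. Then $\operatorname{Im}(\bar ze)=2Zt=0$, so every line meets the $t$-axis. Thus
$$S=\{(s\,e(t),t):s,t\in\mathbb R\},$$
with $e(t)$ nonconstant and $C^1$.

Choose $t_0$ with $e'(t_0)\ne0$, and rotate so that $e(t_0)=i$. For $t$ near $t_0$, the surface is $x=yG(t)$, where $G=\operatorname{Re}e/\operatorname{Im}e$ and $G'\neq0$. The projection of this $C^2$ surface to the $(y,t)$-plane has a $C^1$ inverse, hence a $C^2$ inverse, so $G$ is $C^2$. Finally, (5) vanishes for no $y\in\mathbb R$, which forces $G'>0$. ∎

## References

[1] D. Danielli, N. Garofalo, D. M. Nhieu, S. D. Pauls, *Instability of graphical strips and a positive answer to the Bernstein problem in the Heisenberg group $\mathbb H^1$*, J. Differential Geom. 81 (2009), 251–295. Theorem numbers refer to arXiv:math/0608516.

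[2] D. Danielli, N. Garofalo, D. M. Nhieu, *Sub-Riemannian calculus on hypersurfaces in Carnot groups*, Adv. Math. 215 (2007), 292–378.

[3] D. Danielli, N. Garofalo, D. M. Nhieu, *A notable family of entire intrinsic minimal graphs in the Heisenberg group which are not perimeter minimizing*, Amer. J. Math. 130 (2008), 317–339.

[4] V. Barone Adesi, F. Serra Cassano, D. Vittone, *The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations*, Calc. Var. Partial Differential Equations 30 (2007), 17–49.

[5] D. Danielli, N. Garofalo, D. M. Nhieu, S. D. Pauls, *The Bernstein problem for embedded surfaces in the Heisenberg group $\mathbb H^1$*, Indiana Univ. Math. J. 59 (2010), 563–594.

[6] A. Hurtado, M. Ritoré, C. Rosales, *The classification of complete stable area-stationary surfaces in the Heisenberg group $\mathbb H^1$*, Adv. Math. 224 (2010), 561–600.

[7] M. Galli, M. Ritoré, *Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\mathbb H^1$*, Adv. Math. 285 (2015), 737–765.

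[8] S. Nicolussi Golo, F. Serra Cassano, *The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group*, arXiv:1809.04586.

[9] G. Giovannardi, M. Ritoré, *The Bernstein problem for $(X,Y)$-Lipschitz surfaces in three-dimensional sub-Finsler Heisenberg groups*, arXiv:2105.02179.

[10] S. Nicolussi Golo, F. Serra Cassano, M. Vedovato, *The Bernstein problem for Sobolev intrinsic graphs in the Heisenberg group*, arXiv:2508.13717.

[11] R. Young, *Area-minimizing ruled graphs and the Bernstein problem in the Heisenberg group*, arXiv:2105.08890.

[12] J.-H. Cheng, J.-F. Hwang, A. Malchiodi, P. Yang, *Minimal surfaces in pseudohermitian geometry*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 129–177.

[13] J.-H. Cheng, J.-F. Hwang, A. Malchiodi, P. Yang, *A Codazzi-like equation and the singular set for $C^1$ smooth surfaces in the Heisenberg group*, J. Reine Angew. Math. 671 (2012), 131–198.
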